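\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\but{\setminus} \def\emptyset{\varnothing}
\newcommand{\up}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Constructible posets and collapsing, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's theorem that a compact polyhedron is
collapsible if and only if it has a triangulation, or a cellulation, whose dual
poset is constructible. An Euler characteristic count and a parity count show
that the terminal pieces of a construction are indexed by the cells. A collapse
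of the given cellulation can then be read off from the construction. The same
counts yield the companion characterizations of zipping and of collapsible maps.
\end{abstract}

\maketitle

\part{INTRODUCTION}

A collapsible polyhedron can be dismantled one ball at a time, and a constructible
poset can be dismantled by repeatedly cutting it in two. S.~A.~Melikhov \cite{M}
discovered that the two notions match once the order of the cells is reversed.
His proof comes at the end of an extensive development of PL transversality
for posets.

The purpose of this note is to prove his theorem directly. The proof takes up
Part \ref{main-part} and uses no result of \cite{M}. Part \ref{complements},
which is not needed for that proof, derives two companion theorems of \cite{M}
by the same method.

\section{Collapsible polyhedra and constructible posets}

Posets will be finite, polyhedra compact, and maps between polyhedra PL.
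A {\it cell complex} is a finite CW-complex with PL embeddings as attaching maps.
The same letter $K$ stands for a complex and for the poset of its nonempty cells.
We write $K^*$ for the dual poset and $K^\flat$ for the barycentric subdivision
(the complex of nonempty chains).

\subsection{Constructible poset}
The following variant of Hochster's notion \cite{Ho} is due to Melikhov.
The class of {\it constructible} posets is generated by two rules. First, it
contains all posets with a greatest element. Second, it contains a union $Q\cup R$
of two order ideals whenever it contains $Q$, $R$ and $Q\cap R$, provided that
each maximal element of $Q\cap R$ is covered both by some maximal element of $Q$
and by some maximal element of $R$.

\begin{theorem}[{Melikhov \cite[Theorem 1.1]{M}}]\label{main}
For a compact polyhedron $X$, these three conditions are equivalent:

(i) $X$ is collapsible;

(ii) $K^*$ is constructible for some simplicial complex $K$ triangulating $X$;

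(iii) $K^*$ is constructible for some cell complex $K$ cellulating $X$.
\end{theorem}

We deduce this from a statement that involves no subdivisions. It places
constructibility of the dual between two familiar properties, whose definitions
are recalled in \S\ref{collapsing} and \S\ref{nonevasive}.

\begin{theorem}\label{sandwich}
(a) If a simplicial complex $K$ is nonevasive, then $K^*$ is constructible.

(b) If $K$ is a cell complex and $K^*$ is constructible, then $K$ collapses,
cell by cell, onto any one of its vertices.
\end{theorem}

\subsection{Scheme of the proof}
The implication (iii)$\Rightarrow$(i) is obtained in \cite{M} by passing from
constructibility to zipping, then to transverse zipping, then to transverse
constructibility, and finally to a collapse of the underlying polyhedron.
These passages rely on subdivision and stratification maps, on collaring, and on
Morton's theorem about joins. The implication (i)$\Rightarrow$(ii) is obtained
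there by shelling a handle decomposition. (This also gives shellability of the
dual poset, which we neither need nor reprove.) Our steps are as follows.

$\bullet$ A construction of $K^*$ is a ternary tree. Since each closed cell has
Euler characteristic $1$, the leaves correspond bijectively to the cells
(Lemma \ref{euler}).

$\bullet$ By a parity count, the cells that come from one side of a cut do not
belong to the other side (Lemma \ref{parity}).

$\bullet$ Hence collapses of the three branches of a cut combine, with one
additional move, into a single collapse (Lemma \ref{collapse}).

$\bullet$ Conversely, the link and the deletion of a vertex define a cut of $K^*$
(Lemma \ref{cut}). So nonevasive triangulations have constructible duals, and they
exist by Welker's lemma (Lemma \ref{welker}).

Besides basic facts about cells, we use one classical theorem of Newman and one
of Whitehead. They serve only to pass between complexes and polyhedra
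(\S\ref{polyhedra}).

\part{PROOF OF THE CHARACTERIZATION}\label{main-part}

\section{Basic notions}

\subsection{Lower Eulerian poset}
Let $K$ be a nonempty poset with an integer-valued function $\dim$. Adjoin to it
a least element $\emptyset$ of dimension $-1$. Adapting Stanley's term \cite{St},
we call $K$ {\it lower Eulerian} if for all $\tau<\sigma$ in $K\cup\{\emptyset\}$:
\begin{enumerate}
\item[(E1)] $\dim\sigma=\dim\tau+1$ if $\sigma$ covers $\tau$;
\item[(E2)] $\sum_{\tau\le\rho\le\sigma}(-1)^{\dim\rho}=0$.
\end{enumerate}
It is standard that cell complexes are lower Eulerian (cf.\ \cite{Bj}).
In this part only two cases of (E2) are used. The case $\tau=\emptyset$ says that
a closed cell has Euler characteristic $1$. The case $\dim\sigma=\dim\tau+2$ says
that exactly two elements lie between $\tau$ and $\sigma$; in particular, an edge
has two vertices.

Throughout this part $K$ is lower Eulerian. The elements of $K$ covered by
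$\sigma$ are called the {\it facets} of $\sigma$.

\subsection{Construction}
A set $U\subset K$ is {\it open} if $\sigma\ge\tau\in U$ implies $\sigma\in U$,
that is, if $U^*$ is an order ideal of $K^*$. An example is the {\it dual cone}
$\up\tau=\{\sigma\in K\mid\sigma\ge\tau\}$.

A nonempty open set has {\it level} $k$ if all its minimal elements have dimension
$k$. These are then all of its elements of dimension $\le k$. Note that $K$ has
level $0$. A {\it cut} of an open set $U$ of level $k$ is a decomposition
$U=A\cup B$ into open sets of level $k$ such that $A\cap B$ has level $k+1$.
Thus each minimal element of $U$ lies in exactly one of $A$ and $B$.

A {\it construction} of $U$ is a finite rooted tree whose nodes are labelled by
open sets, as follows. The root is $U$, each leaf is a dual cone, and every other
node has three children $A$, $B$ and $A\cap B$, where $A\cup B$ is a cut of
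that node.

\begin{lemma}\label{tree}
$K^*$ is constructible if and only if $K$ has a construction.
\end{lemma}

\begin{proof}
Let $U=A\cup B$ have level $k$, where $A$, $B$ and $A\cap B$ are open and
nonempty. By induction it suffices to show that this is a cut if and only if each
minimal element of $A\cap B$ covers a minimal element of $A$ and one of $B$.

In a cut, a minimal element of $A\cap B$ lies above minimal elements of $A$ and
of $B$. These are one dimension lower, so it covers them.

Conversely, assume the covering condition, and let $a$ be minimal in $A$.
Then $a\notin B$, for otherwise $a$ would be minimal in $A\cap B$ and would cover
an element of $A$. As $B$ is open, nothing below $a$ lies in $B$, so $a$ is minimal
in $U$. Thus $A$, and likewise $B$, has level $k$. By (E1), $A\cap B$ has
level $k+1$.
\end{proof}

\begin{example}
Let $K$ be the triangle $abc$. Cut it into $A=\up a$ and $B=\up b\cup\up c$.
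Next cut $B$ into $\up b$ and $\up c$, which meet in $\up{bc}$, and cut $A\cap B$
into $\up{ab}$ and $\up{ac}$, which meet in $\up{abc}$. There are seven leaves,
one for each face. We now show that this always happens.
\end{example}

\section{Two counts}\label{counts}

Fix a construction of $K$. For a node $U$, let $L(U)$ be the list of the least
elements of all leaves of the subtree rooted at $U$, with repetitions allowed.
All its entries lie in $U$. By induction from the leaves, every minimal element
of $U$ is among them.

\begin{lemma}\label{euler}
(a) Each element of $K$ occurs in $L(K)$ exactly once.

(b) Let $U$ be a node of level $k$, and let $\sigma\in U$ have dimension $k+1$.
Then $\sigma$ has two facets in $U$ if $\sigma\in L(U)$, and one otherwise.
\end{lemma}

\begin{proof}[Proof. (a)]
Let $\mathbf 1_U$ be the indicator function of $U$. For each node $U$ of level $k$
and each $\sigma\in K$ we have
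\begin{equation}\label{incl-excl}
\mathbf 1_U(\sigma)=\sum_{\tau\in L(U),\ \tau\le\sigma}(-1)^{\dim\tau-k}.
\end{equation}
This is clear for a leaf, and it passes from children to their parent since
$\mathbf 1_{A\cup B}=\mathbf 1_A+\mathbf 1_B-\mathbf 1_{A\cap B}$.

Let $n(\tau)$ be the number of occurrences of $\tau$ in $L(K)$. By
\eqref{incl-excl} for $U=K$, and by (E2),
\[
\sum_{\tau\le\sigma}(-1)^{\dim\tau}n(\tau)=1=\sum_{\tau\le\sigma}(-1)^{\dim\tau},
\]
where $\tau$ ranges over $K$. Induction on $\dim\sigma$ gives $n(\sigma)=1$.
\end{proof}

\begin{proof}[(b)]
The facets of $\sigma$ in $U$ are minimal in $U$, so by (a) each contributes
exactly $+1$ to the sum \eqref{incl-excl}. The only other possible term is $-1$,
which is present when $\sigma\in L(U)$. The sum equals $1$.
\end{proof}

So each $L(U)$ is a set, $L(K)=K$, and for each cut $U=A\cup B$ of the construction
\[
L(U)=L(A)\sqcup L(B)\sqcup L(A\cap B).
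\]

\begin{lemma}\label{parity}
For each cut $A\cup B$ of the construction, $L(A)$ is disjoint from $B$, and $L(B)$
is disjoint from $A$.
\end{lemma}

\begin{proof}
Fix $\sigma\in K$ and walk down the tree from the root. From a node $U=A\cup B$ go
to $A\cap B$ if it contains $\sigma$, and otherwise to the one of $A$, $B$ that
contains $\sigma$. We claim that each node $U$ on the way satisfies the following,
where $k$ is its level:
\[
\text{every $e\in U$ with $e\le\sigma$ and $\dim e=k+1$ has two facets in $U$.}
\tag{$*$}
\]
At the root this says that edges have two vertices. Suppose that $(*)$ holds for
$U=A\cup B$. If we go to $A$, then $\sigma\notin B$. So $A$ and $U$ have the same
elements $\le\sigma$, and $(*)$ holds for $A$. The same applies if we go to $B$.

Suppose that we go to $A\cap B$. Let $\rho\in A\cap B$ satisfy $\rho\le\sigma$ and
$\dim\rho=k+2$. Count the chains $a<e<\rho$ with $a\in A$ and $\dim a=k$. Their
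number is even, since each $a$ that occurs does so twice. On the other hand,
a facet $e$ of $\rho$ has
\begin{itemize}
\item no facets in $A$, if $e\notin A$;
\item two facets in $A$, if $e\in A\but B$, by $(*)$;
\item one facet in $A$, if $e\in A\cap B$, since of its two facets in $U$ one
lies in $A$, one lies in $B$, and neither lies in both.
\end{itemize}
Hence $\rho$ has an even number of facets in $A\cap B$. By Lemma \ref{euler}(b)
this number is two, which proves the claim.

The walk ends at a leaf $\up\tau$ with $\tau\le\sigma$. If $\tau<\sigma$, some
$e\le\sigma$ covers $\tau$. It has only one facet in $\up\tau$, contrary to $(*)$.
So the walk ends at the unique leaf with least element $\sigma$.

If now $\sigma\in L(A)$ for a cut $A\cup B$, then this leaf is in the subtree
rooted at $A$. So the walk went from $A\cup B$ to $A$, which means that
$\sigma\notin B$. The other assertion is symmetric.
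\end{proof}

\begin{remark}
Our tree and our walk correspond to the ``scheme'' of a construction and to the map
into it that appear in \cite{M}, in the proof that constructibility implies zipping.
It is noted there in passing, without proof, that this map is bijective for cell
complexes. The two counts above prove that remark.
\end{remark}

\section{Collapsing}\label{collapsing}

For $T\subset S\subset K$ we write $S\searrow T$ if $T$ can be obtained from $S$ by
repeatedly deleting a pair $\tau<\sigma$ such that $\sigma$ is the only remaining
element above $\tau$. When $S$ is a cell complex or a simplicial complex, this is
the usual cellular or simplicial {\it collapse}. We keep the construction fixed
in \S\ref{counts}.

\begin{lemma}\label{collapse}
$L(U)\searrow\{u\}$ for each node $U$ and each minimal element $u$ of $U$.
\end{lemma}

\begin{proof}
For a leaf there is nothing to prove. Let $U=A\cup B$, where by symmetry $u\in A$,
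and assume the assertion for the three children. Pick a minimal element $e$ of
$A\cap B$. It lies in $L(A\cap B)$ and so not in $L(B)$. By Lemma \ref{euler}(b)
it has exactly one facet $b$ in $B$. By dimension, $b$ is minimal in $B$ and is the
only element of $B$ below $e$. Now
\[
L(U)\ \searrow\ L(A)\cup L(B)\cup\{e\}\ \searrow\ L(A)\cup\{b,e\}\
\searrow\ L(A)\ \searrow\ \{u\}.
\]
The first arrow is the collapse $L(A\cap B)\searrow\{e\}$. It is legitimate in
$L(U)$ because the open set $A\cap B$ misses $L(A)\cup L(B)$, by Lemma \ref{parity}.
The second arrow is the collapse $L(B)\searrow\{b\}$, and the third deletes the pair
$b<e$. These are legitimate because the open set $B$ misses $L(A)$, and $e$ lies
above no element of $B$ except $b$. The last arrow is the inductive hypothesis
for $A$.
\end{proof}

The case $U=K$, together with Lemma \ref{tree}, proves Theorem \ref{sandwich}(b).

\begin{remark}
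Extracting collapses from a decision tree is an idea of Kahn, Saks and Sturtevant
\cite{KSS}, developed by Forman \cite{Fo} and Jonsson \cite{Jo}. Collapsing the
middle piece first is also how transversely constructible posets are treated in
\cite{M}; Lemma \ref{parity} does the work of the collars used there. For a related
induction on constructible pseudo-manifolds see Benedetti \cite[Theorem 4.1]{Be}.
\end{remark}

\section{Nonevasive complexes}\label{nonevasive}

A simplicial complex $N$ is {\it nonevasive} \cite{KSS} if it is a single vertex, or
if it has a vertex $v$ whose link $\lk(v,N)$ and deletion $N-v$ are both nonevasive.
Cones are nonevasive, since the link and the deletion of a vertex other than the
apex are smaller cones.

Let $K$ be a simplicial complex, with simplices viewed as sets of vertices. Given
$\alpha\in K\cup\{\emptyset\}$ and a nonempty set $W$ of vertices of $\lk(\alpha,K)$,
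where $\lk(\emptyset,K)=K$, let
\[
U(\alpha,W)=\{\tau\in K\mid\tau\supset\alpha,\ \tau\cap W\ne\emptyset\}.
\]
This set is open. Its minimal elements are the simplices $\alpha\cup\{w\}$ with
$w\in W$, so its level is the cardinality $|\alpha|$.

\begin{lemma}\label{cut}
If the full subcomplex $N$ of $\lk(\alpha,K)$ spanned by $W$ is nonevasive, then
$U(\alpha,W)$ has a construction.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $|W|=1$, then $U(\alpha,W)$ is a dual cone. Otherwise
choose $v\in W$ with $\lk(v,N)$ and $N-v$ nonevasive, and let $W'$ be the vertex set
of $\lk(v,N)$. Then
\begin{equation}\label{vertex-cut}
\begin{aligned}
U(\alpha,\{v\})\cup U(\alpha,W\but\{v\})&=U(\alpha,W),\\
U(\alpha,\{v\})\cap U(\alpha,W\but\{v\})&=U(\alpha\cup\{v\},W'),
\end{aligned}
\end{equation}
which is a cut. The set $W\but\{v\}$ spans $N-v$ in $\lk(\alpha,K)$, and $W'$ spans
$\lk(v,N)$ in $\lk(\alpha\cup\{v\},K)$. So the inductive hypothesis applies to all
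three pieces.
\end{proof}

Taking $\alpha=\emptyset$ and $W$ the set of all vertices, we get Theorem
\ref{sandwich}(a). The next lemma is known; we include its short proof.

\begin{lemma}[Welker \cite{We}]\label{welker}
If a simplicial complex $K$ collapses simplicially onto a vertex, then $K^\flat$ is
nonevasive.
\end{lemma}

\begin{proof}
We use induction on the number of simplices, the case of a vertex being trivial.
Let $\tau<\sigma$ be the first pair deleted, and let $\hat\tau$, $\hat\sigma$ be the
corresponding vertices of $K^\flat$. Everything comparable with $\tau$ is comparable
with $\sigma$, so the link of $\hat\tau$ is a cone with apex $\hat\sigma$. The link
of $\hat\sigma$ in $K^\flat-\hat\tau$ is $(\partial\sigma\but\{\tau\})^\flat$. It is
nonevasive by induction, since $\partial\sigma\but\{\tau\}$ is a simplicial cone and
so collapses onto its apex. Deleting both vertices leaves
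$(K\but\{\tau,\sigma\})^\flat$, which is also nonevasive by induction.
\end{proof}

\section{Polyhedra}\label{polyhedra}

A polyhedron $Y\cup D$ {\it elementarily collapses} onto its subpolyhedron $Y$ if
the pair $(D,D\cap Y)$ is PL homeomorphic to a simplex together with one of its
facets. A polyhedron is {\it collapsible} if a sequence of such moves reduces it to
a point. We need two classical theorems.

$\bullet$ (Whitehead \cite[Theorem 7]{Wh}.) Any triangulation of a collapsible
polyhedron has an iterated stellar subdivision that collapses simplicially onto
a vertex.

$\bullet$ (Newman; see \cite[Corollary 3.13]{RS}.) The closure of the complement of
a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). By Whitehead's theorem, $X$ has a simplicially collapsible
triangulation $K$. Then $K^\flat$ is nonevasive by Lemma \ref{welker}, and its dual
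is constructible by Theorem \ref{sandwich}(a).

(ii)$\Rightarrow$(iii). A simplicial complex is a cell complex.

(iii)$\Rightarrow$(i). By Theorem \ref{sandwich}(b), the given cell complex collapses
onto a vertex. When a pair $\tau<\sigma$ is deleted, $\sigma$ is a maximal cell and
$\tau$ is its facet. What remains is a subcomplex that meets $\sigma$ in the closure
$E$ of $\partial\sigma\but\tau$. By Newman's theorem $E$ is a PL ball. So
$\partial\sigma$ consists of the balls $E$ and $\tau$ glued along their boundaries,
and by conical extension $(\sigma,E)$ is PL homeomorphic to a simplex with a facet.
Thus each deletion is an elementary collapse of polyhedra.
\end{proof}

\part{ZIPPING AND MAPS}\label{complements}

\section{Zipping}

Let $p\in K$ cover distinct elements $q$ and $r$. Assume that
$\up q\cap\up r=\up p$, and that all other elements below $p$ are below both $q$ and
$r$. An {\it elementary zipping} (Reading \cite{Re}) is the map $f\colon K\to Q$ that
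merges $p$, $q$ and $r$ into one element $z$. The order on the other elements is
unchanged, $x<z$ means $x<q$, and $z<y$ means that $q<y$ or $r<y$. We say that $K$
{\it zips} onto any poset reached by a sequence of elementary zippings.

\begin{lemma}\label{zip}
Let $K$ be lower Eulerian. Put $\dim z=\dim q$, and keep the other dimensions.

(a) $Q$ is lower Eulerian.

(b) An open set $V\subset Q$ has level $k$ if and only if $f^{-1}(V)$ has level $k$.
\end{lemma}

Part (a) is essentially contained in \cite[\S4]{Re}.

\begin{proof}[Proof. (a)]
Let $x<y$ in $Q\cup\{\emptyset\}$. If $y=z$, then $[x,y]$ is a copy of the interval
$[x,q]$ of $K\cup\{\emptyset\}$, and (E2) holds. Otherwise $[x,y]$ is the image of
a set $J$, which is the interval $[x,y]$ of $K\cup\{\emptyset\}$ if $x\ne z$, and is
$[q,y]\cup[r,y]$ if $x=z$. The sum of $(-1)^{\dim}$ over $J$ vanishes; in the second
case this follows from $[q,y]\cap[r,y]=[p,y]$. The intersection of $J$ with
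$\{p,q,r\}$ is empty, $\{q\}$, $\{r\}$ or $\{p,q,r\}$, so $f$ does not change the
sum. This proves (E2).

Next, $x$ and $y$ have preimages $x'<y'$ other than $p$, and hence of the same
dimensions as $x$ and $y$. If $y$ covers $x$, then $\dim y-\dim x$ is odd by (E2).
If it were at least $3$, a facet of $y'$ above $x'$ would map strictly between $x$
and $y$. This proves (E1).
\end{proof}

\begin{proof}[(b)]
The map $f$ preserves all strict inequalities except $q<p$ and $r<p$, and each
element below $f(w)$ has a preimage below $w$. So the minimal elements of
$f^{-1}(V)$ are the preimages, other than $p$, of the minimal elements of $V$.
\end{proof}

For cell complexes the following is \cite[Theorem 1.5]{M}. Our choice of the triple
to be zipped follows the one made there.

\begin{theorem}
A lower Eulerian poset $K$ zips onto a point if and only if $K^*$ is constructible.
\end{theorem}

\begin{proof}
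We use Lemma \ref{tree} and induction on the size of $K$, assuming that $K$ is not
a point.

Let $f\colon K\to Q$ be the first step of a zipping onto a point. By Lemma
\ref{zip}(a) and induction, $Q$ has a construction. By Lemma \ref{zip}(b),
preimages of cuts are cuts. Moreover $f^{-1}(\up y)=\up y$ for $y\ne z$, while
$f^{-1}(\up z)=\up q\cup\up r$ is a cut with intersection $\up p$. So $K$ has
a construction.

Conversely, fix a construction of $K$. By Lemma \ref{euler}(a) its root is not
a leaf. Walk down from the root, each time going to a child that is not a leaf, and
choosing $A\cap B$ only when both $A$ and $B$ are leaves. We stop at a node $U$ whose
children are leaves $\up q$, $\up r$ and $\up p=\up q\cap\up r$. Here $p$ covers $q$
and $r$, and $L(U)=\{p,q,r\}$.

Let $s<p$ with $s\ne q,r$, and let $A\cup B$ be the last node of the walk with
$s\in L(A\cup B)$. The next node cannot be $A$: otherwise $p\in L(A)$, so $p\notin B$
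by Lemma \ref{parity}, whence $s\notin B$ and $s\in L(A)$. Similarly it cannot be
$B$. So it is $A\cap B$, the nodes $A$ and $B$ are leaves, and $s$ is the least
element of one of them. Since $q,r\in A\cap B$, we get $s<q$ and $s<r$. Thus $p,q,r$
define an elementary zipping $f\colon K\to Q$.

Delete the three children of $U$ from the tree. The new leaf $U$ is $f^{-1}(\up z)$.
By Lemma \ref{euler}(a), each other leaf is $f^{-1}(\up y)$ for some $y\ne z$. Every
node is a union of leaves, and so is the preimage of an open subset of $Q$. By Lemma
\ref{zip} these subsets form a construction of $Q$, and $Q$ zips onto a point by
induction.
\end{proof}

\section{Collapsible maps}

\begin{theorem}[{Melikhov \cite[Theorem 1.2]{M}}]
All point-inverses of a PL map between compact polyhedra are collapsible if and only
if the map is triangulated by a simplicial map $g$ such that $g^{-1}(\sigma)^*$ is
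constructible for every simplex $\sigma$ of the range.
\end{theorem}

The subdivision used below is the one from \cite{M}. Besides the theorem of Whitehead
quoted above, it requires the fact that stellar subdivisions preserve simplicial
collapsibility \cite[Theorem 4]{Wh}.

\begin{proof}
The simplices mapped onto $\sigma$ cut the preimage of an interior point of $\sigma$
into convex cells, and $g^{-1}(\sigma)$ is the poset of these cells. So the ``if''
part follows from Theorem \ref{main}.

Conversely, triangulate the map by $f\colon K\to M$. With suitably chosen barycenters
it is also triangulated by $f^\flat\colon K^\flat\to M^\flat$. For $\sigma\in M$ let
$F_\sigma=f^{-1}(\sigma)$, so that $F_\sigma^\flat$ triangulates a point-inverse.
Take a simplicially collapsible iterated stellar subdivision of $F_\sigma^\flat$, and
let $G_\sigma$ be its barycentric subdivision. Each closed cell of $F_\sigma$ is
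a cone in $F_\sigma^\flat$, so it stays collapsible under the stellar subdivisions.
By Lemma \ref{welker}, $G_\sigma$ and its restrictions to these cells are nonevasive.

Each simplex of $K^\flat$ is a join of simplices of different $F_\sigma^\flat$.
So the $G_\sigma$ extend by joins to a subdivision $K'$ of $K^\flat$, on which the
map is a simplicial map $g\colon K'\to M^\flat$. Fix a simplex
$\sigma_1>\dots>\sigma_n$ of $M^\flat$, and let $W_i$ be the vertex set of
$G_{\sigma_i}$. The preimage $\Phi$ of this simplex consists of the simplices of $K'$
that lie in $W_1\cup\dots\cup W_n$ and meet each $W_i$.

Suppose that $i<n$ and that $\beta\in K'$ lies in $W_1\cup\dots\cup W_i$ and meets
each of $W_1,\dots,W_i$. Its carrier in $K^\flat$ is a chain, with least element
$\rho\in F_{\sigma_i}$. A simplex of $G_{\sigma_{i+1}}$ belongs to $\lk(\beta,K')$
exactly when its carrier consists of faces of $\rho$. Hence the full subcomplex
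$N_\beta=\lk(\beta,K')\cap G_{\sigma_{i+1}}$ of the link is the restriction of
$G_{\sigma_{i+1}}$ to one cell, namely the one given by the largest face of $\rho$
that maps onto $\sigma_{i+1}$. So $N_\beta$ is nonevasive.

We now repeat the proof of Lemma \ref{cut} for $K'$, inside $\Phi$. Let
$\alpha\in K'\cup\{\emptyset\}$ lie in $W_1\cup\dots\cup W_i$ and meet each of
$W_1,\dots,W_{i-1}$. Let $W\subset W_i$ be a set of vertices of $\lk(\alpha,K')$
spanning a nonevasive full subcomplex. We claim that $\Phi\cap U(\alpha,W)$ has
a construction in $\Phi$. Its minimal elements are obtained by adding to $\alpha$
one vertex from each of $W,W_{i+1},\dots,W_n$, so they are cells of $\Phi$ of
dimension $|\alpha|+1-i$. We argue by induction on $n-i$, and then on $|W|$.

If $|W|>1$, intersect \eqref{vertex-cut} with $\Phi$. The three pieces have
constructions by induction, and their levels are those of a cut. If $W=\{w\}$, put
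$\beta=\alpha\cup\{w\}$. For $i=n$ our set is the dual cone of $\beta$ in $\Phi$.
For $i<n$ it equals $\Phi\cap U(\beta,W'')$, where $W''$ is the vertex set of
$N_\beta$, and the inductive hypothesis applies. This proves the claim.

In particular $\Phi=\Phi\cap U(\emptyset,W_1)$ has a construction, so $\Phi^*$ is
constructible by Lemma \ref{tree}.
\end{proof}

\end{document}
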